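\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sgn}{\operatorname{sgn}}

\title[Stein structures on Mazur manifolds]{Stein structures on Mazur manifolds and maximal twisting numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui introduced a two-parameter family $X_{n,k}$ of contractible 4-manifolds and conjectured that $X_{n,k}$ is not Stein for $n\geq 2$ and $k\geq 4n$. We prove this conjecture by determining all Stein members of the family, with both orientations. For $n\geq 1$, the manifold $X_{n,k}$ is Stein exactly when $k\leq 2n-1$, and $-X_{n,k}$ is Stein exactly when $k\geq 4n+1$. We also prove that attaching a 2-handle with a sufficiently large framing to any 4-manifold never yields a Stein manifold, unless the attaching circle meets a sphere in the boundary transversely once. Both obstructions apply to weak symplectic fillings.
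\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The adjunction inequality is the usual tool for showing that a 4-manifold is not Stein, but a contractible 4-manifold has no homology class to which it could be applied. Yasui \cite{Y1} considered the following two problems, and proved that at least one of them has a negative answer.

\begin{problem}\label{prob:contractible}
Must a compact contractible 4-manifold be Stein if its boundary is Stein fillable?
\end{problem}

\begin{problem}\label{prob:tb}
If the trace of a framed knot $K$ in $S^3$ is Stein, must the framing be smaller than the maximal Thurston-Bennequin number $\overline{tb}(K)$?
\end{problem}

His proof uses Mazur manifolds $X_{n,k}$, which we recall in Section~\ref{sec:construction}. Here $n$ counts the full twists in the clasp of the attaching circle, and $k$ is the framing. The boundary of $X_{n,k}$ is Stein fillable for $n\geq 2$ and $k\geq 4n-4$. The proof does not tell which problem these manifolds answer, and he proposed the following.

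\begin{conjecture}[{\cite[Conjecture 4.6]{Y1}}]\label{conj}
For $n\geq 2$ and $k\geq 4n$, there is no Stein structure on $X_{n,k}$.
\end{conjecture}

Both problems have since been answered negatively with other examples, the first by Mark and Tosun \cite{MT} and the second by Mark, Piccirillo and Vafaee \cite{MPV}. The manifolds $X_{1,k}$ are those of Akbulut and Kirby \cite{AK}. Mark and Tosun showed that $X_{1,2}$ is not Stein with either orientation, and Cavallo \cite{Ca} recently showed that $X_{1,2}$, $X_{1,3}$ and $X_{1,4}$ are not symplectic fillings. These three manifolds are bounded by Brieskorn spheres, and the proofs rely on classifications of contact structures on the boundaries. See \cite{ACM} for further obstructions for Brieskorn spheres. As far as we know, Conjecture~\ref{conj} has remained open.

In this paper, we prove the conjecture and find the optimal range. A \textit{symplectic filling} always means a weak filling of some contact structure on the boundary, so every compact Stein 4-manifold is one.

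\begin{theorem}\label{thm:main}
Let $n\geq 1$ and $k$ be integers.
\begin{enumerate}
 \item $X_{n,k}$ admits a Stein structure if and only if $k\leq 2n-1$.
 \item $-X_{n,k}$ admits a Stein structure if and only if $k\geq 4n+1$.
\end{enumerate}
Outside these ranges, the manifolds are not symplectic fillings.
\end{theorem}

Since $X_{0,k}\cong D^4$ and $X_{-n,k}\cong -X_{n,2-k}$, this covers the whole family. It also decides the alternative of \cite{Y1} for the examples given there. Let $K_m$ be the ribbon knot of \cite{Y1}, and let $K_{m,n}$ be its $(n,-1)$-cable.

\begin{corollary}\label{cor:main}
Let $n\geq 2$.
\begin{enumerate}
 \item The manifolds $X_{n,k}$ with $k\geq 4n-4$ are counterexamples to Problem~\ref{prob:contractible}. Those with $4n-4\leq k\leq 4n$ are not Stein with either orientation.
 \item The trace of $-n$-framed $K_{m,n}$ is Stein if and only if $-n<\overline{tb}(K_{m,n})$, and this holds if and only if $m\leq -2n-1$.
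\end{enumerate}
\end{corollary}

The failure of Steinness for large $k$ is in fact a general phenomenon.

\begin{theorem}\label{thm:general}
Let $J$ be a knot in a closed oriented 3-manifold $N$, and fix a reference framing of $J$. Assume that no embedded sphere in $N$ meets $J$ transversely in exactly one point. Then there is an integer $f_0$ with the following property. For any compact oriented 4-manifold $W$ with $\partial W=N$ and any $f\geq f_0$, the manifold obtained from $W$ by attaching a 2-handle along $J$ with framing $f$ is not a symplectic filling.
\end{theorem}

The assumption is needed, since $S^1\times\{\mathrm{pt}\}$ in $\partial(S^1\times D^3)$ gives $D^4$ for every framing. By the light bulb trick, this is the only exception in $S^1\times S^2$. Thus \textit{every} other knot generating $H_1(S^1\times S^2)$ gives contractible 4-manifolds which are Stein for all sufficiently negative framings and are not Stein for all sufficiently positive ones. We remark that our proof gives no estimate of $f_0$.

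We do not classify contact structures on the boundaries. The belt circle of a 2-handle bounds a disk, so in a symplectic filling its maximal twisting number is negative, and we show that this alone strongly restricts the framing. The use of slice disks goes back to Akbulut and Matveyev \cite{AM}. For Theorem~\ref{thm:main} we follow bypasses through the Farey graph, in the manner of Etnyre and Honda \cite{EH} and Conway and Min \cite{CM}. The resulting paths resemble the edge paths of Hatcher and Thurston \cite{HT}. For Theorem~\ref{thm:general} we use the idea of Colin, Giroux and Honda \cite{CGH} that dividing sets of minimal complexity are governed by normal surfaces, and we add a computation of the Euler characteristic of such a surface.

\section{Construction of the contractible 4-manifolds}\label{sec:construction}
Let $E\subset S^1\times S^2$ be the product of $S^1$ with the equator, and let $J_n$ be the knot given by the diagram on $E$ in Figure~\ref{fig:knot}. The box contains $n$ right-handed full twists of two vertical strands. An orientation of $J_n$ directs these strands in the same way. We write $f$ for a framing of $J_n$ measured from the blackboard framing, that is, the framing tangent to $E$. The manifold $X_{n,k}$ is obtained from $S^1\times D^3$ by attaching a 2-handle along $J_n$ with
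\begin{equation}\label{eq:f}
f=k-2n-1.
\end{equation}
Reflection in $E$ changes the signs of $n$ and $f$, and hence $-X_{n,k}\cong X_{-n,2-k}$.

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw[dashed] (0,0) rectangle (6,3);
\draw[thick] (1.3,1.75) rectangle (2.2,2.25);
\node at (1.75,2) {$n$};
\draw[thick,rounded corners] (0,2.5)--(1.5,2.5)--(1.5,2.25);
\draw[thick,rounded corners] (0,1.5)--(1.5,1.5)--(1.5,1.75);
\draw[thick,rounded corners] (2,2.25)--(2,2.5)--(3.5,2.5)--(4.75,3);
\draw[thick,rounded corners] (2,1.75)--(2,1.5)--(3.5,1.5)--(6,2.5);
\draw[thick,rounded corners] (0,0.5)--(3.5,0.5)--(6,1.5);
\draw[thick] (4.75,0)--(6,0.5);
\node at (0.6,2) {$a$};
\node at (2.9,2) {$b$};
\node at (1.75,0.75) {$g$};
\end{tikzpicture}
\caption{The knot $J_n$ on the torus $E$. Opposite sides are identified, and the $S^1$ factor is horizontal.}
\label{fig:knot}
\end{center}
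\end{figure}

\begin{lemma}\label{lem:Stein}
$X_{n,k}$ admits a Stein structure if $n\geq 0$ and $k\leq 2n-1$, or if $n<0$ and $k\leq 4n+1$.
\end{lemma}
\begin{proof}
Let $\psi$ be the coordinate on $S^1$, and let $\varphi$ and $h$ be the longitude and the height on $S^2$. The standard contact structure on $S^1\times S^2$ is the kernel of $(1-h^2)d\varphi-h\,d\psi$. Away from the poles this is the kernel of $d\varphi-y\,d\psi$ with $y=h/(1-h^2)$. Hence Legendrian knots can be given by fronts on $E$, and the contact framing relative to the blackboard framing is minus the number of right cusps. Replace the box by one of the fronts in Figure~\ref{fig:fronts}. We obtain the contact framing $-1$ for $n\geq 0$, and $2n+1$ for $n<0$. By \cite{E,Go}, every smaller $f$ gives a Stein manifold, and the claim follows from \eqref{eq:f}.
\end{proof}

\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}
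\draw[thick] (0.9,0.6) rectangle (2.9,1.4);
\node at (1.9,1) {\small $2n$ crossings};
\draw[thick] (-0.2,2)--(2.9,2) to[out=0,in=180] (3.8,1.6) to[out=180,in=0] (2.9,1.2);
\draw[thick] (-0.2,1.2)--(0.9,1.2);
\draw[thick] (2.9,0.8)--(4,0.8);
\draw[thick] (0.9,0.8) to[out=180,in=0] (0,0.4) to[out=0,in=180] (0.9,0)--(4,0);
\begin{scope}[xshift=6.2cm]
\draw[thick] (-0.6,2)--(0,2) to[out=0,in=180] (1.6,1.5) to[out=180,in=0] (0,1) to[out=0,in=180] (1.6,0.5) to[out=180,in=0] (0,0)--(-0.6,0);
\draw[thick] (2.2,2)--(1.6,2) to[out=180,in=0] (0,1.5) to[out=0,in=180] (1.6,1) to[out=180,in=0] (0,0.5) to[out=0,in=180] (1.6,0)--(2.2,0);
\end{scope}
\end{tikzpicture}
\caption{Fronts of the box for $n\geq 0$ (left) and $n<0$ (right, drawn for $n=-2$). They have $1$ and $2|n|-1$ right cusps.}
\label{fig:fronts}
\end{center}
\end{figure}

\begin{remark}
In \cite{Y1} the manifolds are drawn with a dotted circle, and the framing number in such a picture depends on the picture. It equals $f+2n+\delta$ for a constant $\delta$, where $2n$ is the writhe of the box. Here is a check that $\delta=1$, as in \eqref{eq:f}. In the convention of \cite{Y1}, $X_{1,1}$ is Stein \cite[Lemma 2.1]{Y1}, so Proposition~\ref{prop:main} below gives $\delta\geq 1$. The knot $K_m$ is the circle around the two strands of the box in $\partial X_{0,m}=S^3$. In the left front with $n=0$, we can draw this circle with $tb=-1$, and then perform Legendrian surgery on $J_0$ with $f=-2$. Thus $\overline{tb}(K_{\delta-2})\geq -1$. Since $\overline{tb}(K_m)=-2m-2$ for $m\geq 0$ \cite[Lemma 4.1]{Y1}, we get $\delta\leq 1$.
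\end{remark}

\section{Convex surfaces and twisting numbers}\label{sec:convex}
We recall the facts that we need from convex surface theory \cite{Gi,H1,H2}. The ambient contact structure is tight, and $\Gamma$ denotes a dividing set.

\begin{enumerate}
\item[(C1)] Let $C$ be a union of disjoint simple closed curves on a closed convex surface $\Sigma$, transverse to $\Gamma$. If each component of $\Sigma-C$ meets $\Gamma$, then $C$ can be made Legendrian. A component meeting $\Gamma$ in $2j$ points has twisting number $-j$ relative to $\Sigma$.
\item[(C2)] The dividing set of a sphere is connected. On other surfaces, no dividing curve bounds a disk.
\item[(C3)] Along a Legendrian corner of a 3-manifold, the endpoints of the dividing sets of the two faces alternate. Seen from outside, a dividing curve which crosses the rounded corner moves to the next endpoint on its right.
\item[(C4)] Let the attaching arc of a bypass cross the strands $\alpha_1,\alpha_2,\alpha_3$ of $\Gamma$ in this order, and view the surface from the side opposite to the bypass. The bypass cuts these strands and joins the right halves of $\alpha_1$ and $\alpha_2$, the left halves of $\alpha_2$ and $\alpha_3$, and the left half of $\alpha_1$ to the right half of $\alpha_3$. On a convex disk with at least two dividing arcs, each outermost arc gives a bypass. On a sphere, a bypass exists along any arc for which the above rule gives a connected curve.
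\item[(C5)] Let $\ell$ be a longitude of a solid torus with convex boundary. The dividing curves are not meridians. If they are right-handed helices relative to $\ell$, then $\ell$ is isotopic in the solid torus to a Legendrian knot with twisting number $0$ relative to the boundary framing.
\end{enumerate}

We also use the following consequence of the inequality of Mrowka and Rollin \cite[Section 1.2]{MR} and the nonvanishing theorem of Kronheimer and Mrowka \cite{KM}.

\begin{theorem}[\cite{KM,MR}]\label{thm:MR}
If $X$ is a symplectic filling of $(Y,\xi)$, then $\xi$ is tight, and a Legendrian knot bounding a smooth disk in $X$ has negative twisting number relative to the framing given by the disk.
\end{theorem}

Now let $J$ be a knot in a closed oriented 3-manifold with exterior $M$, meridian $\mu$ and a reference longitude $\lambda$. Put $T=\partial M$, and say that $p\mu+q\lambda$ has slope $p/q$. Let $Y$ be the result of $f$-surgery along $J$. We regard $\mu$ as a knot in $Y$, framed by $T$. It is isotopic to the belt circle of the 2-handle, framed by the cocore.

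\begin{definition}
A tight contact structure on $Y$ has \textit{depth} $t\geq 1$ if the maximal twisting number of Legendrian representatives of the framed knot $\mu$ is $-t$.
\end{definition}

In this case we take the surgery solid torus to be a standard neighborhood of a maximal representative. Then $T$ is convex, with two dividing curves in the class $(ft+1)\mu+t\lambda$. Moreover, (C1) gives the following.
\begin{enumerate}
\item[$(*)$] On a closed convex surface in $Y$, a curve as in (C1) which is isotopic to $\mu$ as a framed knot meets $\Gamma$ in at least $2t$ points.
\end{enumerate}

\section{Determining the Stein framings}\label{sec:main}
In this section $J=J_n$ with $n\neq 0$, and $\lambda$ is the blackboard framing. We prove the proposition below, and then deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:main}
Let $\xi$ be a tight contact structure on $Y=\partial X_{n,k}$. Assume that, for each knot in $M$ bounding a disk in $S^1\times S^2$, all its Legendrian representatives in $Y$ have negative twisting number relative to the disk. Then $f\leq -2$ if $n>0$, and $f\leq 2n$ if $n<0$.
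\end{proposition}

The assumption applies to $\mu$, so $\xi$ has some depth $t\geq 1$.

\subsection{States}
Cut $S^1\times S^2$ along the sphere through the left side of Figure~\ref{fig:knot}. This cuts $J_n$ into three strands $a,b,g$, and it cuts $M$ along a pair of pants $P$ into a handlebody $H$. The boundary of $H$ consists of two copies $P_\pm$ of $P$ and three tubes $A_a,A_b,A_g$. The complement of a neighborhood of $g$ in $S^2\times I$ is a ball $B$ containing the rational tangle $a\cup b$, and
\[
F=P_-\cup A_g\cup P_+\subset\partial B
\]
is a four-punctured sphere. Let $\gamma$ be the core of $A_g$. The curve $\gamma$ and the four components of $\partial F$ are all isotopic to $\mu$.

We identify $\partial B$ with the quotient of $\mathbb{R}^2$ by the $\pi$-rotations about the lattice points, so that the punctures are the lattice points, the unit square is the front face, and its sides form $E\cap\partial B$. We always view $\partial B$ from outside. Then $\gamma$ is vertical, and $a,b$ are isotopic to the two straight arcs of slope
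\[
r=\frac{1}{2n}.
\]
The closed curve of slope $r$ bounds a disk $D\subset H$ separating $a$ from $b$.

Each component of $\partial F$ is the circle $\mathbb{R}/\mathbb{Z}$ of directions at a puncture, in which the slope $v$ has position $\theta(v)=\frac{1}{\pi}\arctan v\in(-\frac12,\frac12]$. We order slopes as real numbers, with $\infty$ the largest. An interval $(v,v')$ of slopes is taken counterclockwise, and $\angle(v,v')\in(0,1)$ is its length. The \textit{twist} of a spanning arc of a tube is the real number of right-handed turns that it makes relative to the blackboard framing. Turning an end of such an arc counterclockwise around a puncture by $\varepsilon$ adds $\varepsilon$ to its twist.

Make $P$ convex, with each boundary component a Legendrian ruling curve of $T$ meeting $\Gamma_T$ in $2t$ points. After rounding corners, $\partial H$ is convex. A \textit{state} is the dividing set of $\partial H$, or of a surface obtained from it by successively attaching bypasses from inside along arcs in $F$. The dividing set of $\partial H$ is the \textit{initial state}.

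\begin{lemma}\label{lem:state}
A state meets $F$ in arcs isotopic to straight arcs. For each slope $v$, the two straight arcs of slope $v$ occur the same number $w_v$ of times, and $\sum w_v=2t$. The slopes with $w_v>0$ are two or three vertices of a Farey triangle.
\end{lemma}
\begin{proof}
A closed curve in $F$ bounds a disk in $\partial B\subset S^1\times S^2$. By (C1) and our assumption, no curve in $F$ which is essential or peripheral is disjoint from $\Gamma$. With (C2), this excludes closed components. By $(*)$, there is no boundary-parallel arc.

Each puncture has exactly $2t$ ends. Any other arc from a puncture to itself would enclose a single puncture, all of whose arcs would then end at the first one. This is impossible. The same count excludes two arcs with the same endpoints which together separate the other two punctures. Thus the isotopy classes of the arcs form a simple graph with four vertices. It extends to a tetrahedral triangulation of the sphere, and these triangulations correspond to Farey triangles. Since all vertices have the same number of ends, opposite edges have equal weights. Finally, if only one slope occurred, then the closed curve of that slope would miss $\Gamma$.
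\end{proof}

We call $\{v\mid w_v>0\}$ the \textit{support}, and we denote weights by brackets, as in $[x:1,\ y:2t-1]$. Straighten the arcs in $F$, dragging their ends along $\partial F$, so that all arcs of slope $v$ end at position $\theta(v)$ (up to an arbitrarily small displacement). Let $\Theta$ be the resulting total twist of the $4t$ dividing arcs in $A_a\cup A_b$, and put
\[
Q=\Theta-4\sum_v w_v\theta(v).
\]

\begin{lemma}\label{lem:initial}
The initial state has weights $[\infty:t,\ \tau:u,\ \tau+1:t-u]$ for some integers $\tau$ and $1\leq u\leq t$. Its value $Q_0$ of $Q$ satisfies
\[
2ft-1=Q_0+2t+S,\qquad\text{where } S=\sum_{v\neq\infty}w_v\,v.
\]
\end{lemma}
\begin{proof}
By $(*)$ and (C2), $\Gamma_P$ has no boundary-parallel arc and no closed curve. Counting ends, we see that it has $t$ arcs between each pair of boundary components. After a smooth isotopy, these are parallel to the three arcs of $P\cap E$. In $F$, they give $t$ vertical arcs on each side and $2t$ arcs crossing $A_g$ once. The latter have integral slopes, and so the weights are as claimed.

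The total twist of $\Gamma_T$ is $2(ft+1)$. When we round the two corners coming from one component of $\partial P$, the dividing arcs of the tubes are prolonged in the left-handed direction by (C3), and these prolongations cover that circle exactly once. Hence the total twist in the three tubes becomes $2(ft+1)-3$. An arc of slope $v\neq\infty$ has twist $v/2$ in $A_g$, so $A_g$ contributes $S$. Straightening turns the ends of this arc from position $0$ to $\theta(v)$. Thus, before straightening, $A_a\cup A_b$ contributes $\Theta-4\sum_{v\neq\infty}w_v\theta(v)=Q_0+2t$.
\end{proof}

\subsection{Moves}
We call a state \textit{final} if its weights are $[x:1,\ r:2t-1]$ for some $x$. Let $(y,x,z)$ be the vertices of a Farey triangle in counterclockwise order, the model being $(0,\infty,-1)$. We consider two moves on pairs consisting of weights and a value of $Q$.
\begin{enumerate}
\item[(I)] The support lies in $\{x,y,z\}$, with $w_x=1$ and $w_y\geq 1$. One unit of weight passes from $y$ to $z$. The number $Q$ changes by $+2$ if $z<y$, and by $-2$ if $z>y$.
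\item[(II)] The weights $[x:1,\ y:2t-1]$ become $[z:1,\ y:2t-1]$. The number $Q$ changes by $4$ if $z<x$, and is unchanged if $z>x$.
\end{enumerate}
In terms of $\Theta$, these changes are $4\angle(y,z)-2$ for (I) and $4\angle(x,z)$ for (II).

\begin{lemma}\label{lem:moves}
The initial state is carried to a final state by a sequence of moves, each of which is either $\mathrm{(I)}$ with $r\in(x,z]$, or $\mathrm{(II)}$ with $r\in(z,y)$. The result of each move $\mathrm{(I)}$ in this sequence is a state.
\end{lemma}
\begin{proof}
Given a state, place $\partial D$ along a straight line of slope $r$, and make $D$ convex with Legendrian boundary. By Lemma~\ref{lem:state}, $\partial D$ meets $\Gamma$ in at least four points unless the state is final. In that case $D$ gives a bypass, whose attachment decreases the intersection number with $\partial D$. Repeating this, we reach a final state.

We determine the effect of one such bypass. Let $\alpha_1,\alpha_2,\alpha_3$ be the arcs crossed by the attaching arc. The new state has no arc from a puncture to itself. By (C4), $\alpha_2$ is therefore parallel to neither $\alpha_1$ nor $\alpha_3$, so its slope $x$ has weight $1$. For the same reason, if $\alpha_1$ and $\alpha_2$ meet at a corner of the region between them, then this corner is on the left. If $\alpha_2$ and $\alpha_3$ meet at a corner, then it is on the right.

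Change coordinates by $SL_2(\mathbb{Z})$ so that $x=\infty$, and so that the support is $\{0,\infty,-1\}$ or $\{0,\infty\}$. Put $y=0$ and $z=-1$. The regions next to $\alpha_2$ are triangles in the first case and squares in the second. Up to reversing the attaching arc, the slopes of $\alpha_1,\alpha_2,\alpha_3$ are as in one of the three cases below, of which the last two occur only for squares. In each case we apply (C4), and record how the ends turn.

\smallskip
\textit{Case $(y,x,y)$.} Here $r\in(x,y)$. The three arcs are replaced by one arc of slope $x$ and two of slope $z$. At each endpoint of $\alpha_2$, one end turns counterclockwise from $y$ to $x$ and another from $x$ to $z$. At each of the other two punctures, one end turns clockwise from $y$ to $z$. Hence $\Theta$ changes by $2\angle(y,z)-2\angle(z,y)=4\angle(y,z)-2$. This is move (I).

\textit{Case $(x,x,y)$.} The line crosses a square from side to side and then descends to its bottom level, so $r\in(z,y)$. The three arcs are replaced by one arc of slope $y$ and two of slope $z$. The four ends of $\alpha_1,\alpha_2$ turn by $\angle(x,z)$, $\angle(x,z)$, $\angle(x,y)$ and $-\angle(y,x)$. The two ends of $\alpha_3$ turn by $\angle(y,z)$ and $-\angle(z,y)$. The sum is $4\angle(x,z)$. This is move (II).

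\textit{Case $(x,x,x)$.} Here $\alpha_1=\alpha_3$, and the line has slope in $(-\frac12,\frac12)$ in the new coordinates. If this slope is positive, then the bypass creates a closed curve, contradicting Lemma~\ref{lem:state}. If it is negative, then the two vertical arcs are replaced by two arcs of slope $-\frac12$, and each of the four ends turns by $\angle(\infty,-\frac12)$. This has the same effect as two moves (II), both of the kind allowed in the statement.

\smallskip
It remains to eliminate a move (I) with $r\in(z,y)$. After such a move, the support contains $x$ and $z$, and the state is not final. The triple $(y',x',z')$ of the next move satisfies $r\in(x',y')$, and $x',y'$ lie in the support. This leaves two possibilities. Either the same move is repeated, or the triple is $(x,z,y)$, $w_z=1$, and the move is (I) from $x$ to $y$. If $w_z\geq 2$, then only repetitions can follow, and no final state is reached. Hence $w_z=1$ and the second possibility occurs. The two moves together take $[x:1,\ y:2t-1]$ to $[z:1,\ y:2t-1]$, and they change $\Theta$ by $4\angle(y,z)+4\angle(x,y)-4=4\angle(x,z)$. We replace them by one move (II).
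\end{proof}

Note that each move in Lemma~\ref{lem:moves} is determined by the weights to which it is applied. Indeed, in the counterclockwise order, $x$ is the member of the support immediately before $r$, and $y$ is the member immediately before $x$. In particular, \textit{the member of the support immediately before $r$ must have weight $1$}.

\begin{lemma}\label{lem:final}
A final state $[x:1,\ r:2t-1]$ with $x<r$ satisfies
\[
Q\leq 4t(n-\sgn n)-2.
\]
\end{lemma}
\begin{proof}
The disk $D$ has one dividing arc. It cuts the handlebody into two solid tori, and we consider the one, $U$, which contains $A_a$. It has a meridian made of a straight arc of slope $r$ and a spanning arc of $A_a$. Let $\phi$ be the twist of this spanning arc.

We first compute $\phi$. For the trivial tangle with vertical strands, the corresponding meridian is a vertical arc together with an arc of twist $0$. Our tangle is obtained from it by rotating the top of $B$ through $n$ full turns, which adds $n$ to the twist. Straightening the image of the vertical arc turns each of its ends from $\frac12$ to $\theta(r)$ if $n>0$, and from $\frac12$ to $1+\theta(r)$ if $n<0$. Thus
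\[
\phi=n+2\theta(r)-\sgn n.
\]

The dividing set of the annulus $\partial U-A_a$ consists of $2t-1$ arcs of slope $r$ and one more arc. The latter is formed by halves of the two arcs of slope $x$ and the dividing arc of $D$. Push it alongside the others, and put $\varepsilon=\theta(r)-\theta(x)$. One of its ends turns by $\varepsilon$ and the other by $\varepsilon-1$. If $\Theta_a$ is the contribution of $A_a$ to $\Theta$, then the dividing curves of $\partial U$, oriented in parallel, therefore have intersection number
\[
e=\Theta_a+2\varepsilon-1-2t\phi
\]
with the meridian. Their number is even, so $e$ is even. The core of $A_a$ is a longitude of $U$ isotopic to $\mu$, and $e>0$ means that the dividing curves are right-handed relative to it. Since $\xi$ has depth $t\geq 1$, (C5) shows $e\leq -2$.

The same argument applies to $b$. Adding the two inequalities, we get $\Theta\leq 4t\phi-4\varepsilon-2$. Hence $Q=\Theta-8t\theta(r)+4\varepsilon\leq 4t(n-\sgn n)-2$.
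\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
We follow the sequence of Lemma~\ref{lem:moves}, starting from the weights of Lemma~\ref{lem:initial}. Put $m=\lfloor r\rfloor$, so that $m=0$ for $n>0$ and $m=-1$ for $n<0$. We claim that the sequence passes through $[m:1,\ m+1:2t-1]$, and that the value $Q_1$ of $Q$ there satisfies
\begin{equation}\label{eq:claim}
Q_0+S\leq Q_1+(m-1)t-1.
\end{equation}

Suppose $t\geq 2$. If $\tau>r$, then $\infty$ comes immediately before $r$ and has weight $t$, which is impossible. If $u<t$ and $\tau+1<r$, then the first move is (I) with the triple $(\tau,\tau+1,\infty)$. It produces a state meeting $\gamma$ in only $2t-2$ points, contradicting $(*)$. Hence $\tau$ comes immediately before $r$. It follows that $u=1$ and $\tau=m$.

For any $t$, if $u=1$ and $\tau=m$, then the sequence begins with $t$ moves (I) from $\infty$ to $m+1$. Thus $Q_1=Q_0+2t$ and $S=mt+t-1$, so \eqref{eq:claim} is an equality.

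The remaining cases have $t=1$ and $S=\tau\neq m$. If $\tau<m$, then moves (II) with the triples $(\infty,j,j+1)$ raise $\tau$ to $m$ without changing $Q$, and \eqref{eq:claim} follows from the previous case. If $\tau>m$, then there are $\tau-m-1$ moves (I) with the triples $(j,\infty,j-1)$, followed by a move (II) with the triple $(m+1,\infty,m)$. Thus $Q_1=Q_0+2(\tau-m-1)+4$, and $Q_0+S=Q_1+2m-\tau-2$. This proves the claim.

By Lemma~\ref{lem:initial} and \eqref{eq:claim}, we have
\begin{equation}\label{eq:ft}
2ft\leq Q_1+(m+1)t.
\end{equation}

Let $n>0$. For $j=1,\dots,2n-1$ in turn, the rest of the sequence consists of $2t-1$ moves (I) with the triple $(\frac1j,0,\frac1{j+1})$. Each adds $2$ to $Q$, and we end at $[0:1,\ r:2t-1]$. Lemma~\ref{lem:final} gives
\[
Q_1\leq 4t(n-1)-2-2(2n-1)(2t-1)=-4nt+4n-4.
\]
By \eqref{eq:ft},
\[
f\leq -2n+\frac12+\frac{2n-2}{t}\leq-\frac32 .
\]
Since $f$ is an integer, $f\leq -2$.

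Let $n<0$. Moves (II) with the triples $(0,-\frac1j,-\frac1{j+1})$ carry the slope of weight $1$ from $-1$ to $-\frac{1}{2|n|-1}$ without changing $Q$. They are followed by $2t-1$ moves (I) from $0$ to $r$, each adding $2$ to $Q$. Lemma~\ref{lem:final} gives $Q_1\leq 4t(n+1)-2-2(2t-1)=4nt$, and so $f\leq 2n$ by \eqref{eq:ft}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\neq 0$, and suppose that $X_{n,k}$ is a symplectic filling. A disk in $S^1\times S^2$ can be pushed into $S^1\times D^3\subset X_{n,k}$, so Theorem~\ref{thm:MR} shows that Proposition~\ref{prop:main} applies. By \eqref{eq:f}, we have $k\leq 2n-1$ if $n>0$, and $k\leq 4n+1$ if $n<0$. Lemma~\ref{lem:Stein} gives Stein structures in exactly these ranges. This proves (1), and (2) follows from $-X_{n,k}\cong X_{-n,2-k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $n\geq 2$ and $k\geq 4n-4$, the boundary $\partial X_{n,k}$ is Stein fillable \cite[Lemma 2.1]{Y1}, and $k\geq 2n$. Thus (1) follows from Theorem~\ref{thm:main}.

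We prove (2). If $m\leq -2n-1$, then $-n<\overline{tb}(K_{m,n})$ by \cite[Section 4]{Y2}, and this inequality implies that the trace is Stein. Conversely, assume that the trace is Stein. By \cite[Lemma 2.4]{Y1}, it is a boundary connected sum of $X_{n,m+4n}$ and a disk bundle. Cut its contact boundary along a convex summing sphere, and cap off the side coming from $\partial X_{n,m+4n}$ with a standard ball. Overtwisted disks and Legendrian knots can be moved off this ball by contact isotopies. Hence, by Theorem~\ref{thm:MR}, the resulting contact structure satisfies the assumptions of Proposition~\ref{prop:main}. Therefore $m+4n\leq 2n-1$.
\end{proof}

\section{Large framings along arbitrary knots}\label{sec:general}
We return to a general knot $J$, with the notation of Section~\ref{sec:convex}. Theorem~\ref{thm:general} will follow from the next proposition.

\begin{proposition}\label{prop:general}
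Assume that $\mu$ does not bound a disk in $M$. Then, for all sufficiently large $f$, every tight contact structure on $Y$ contains a Legendrian representative of $\mu$ with nonnegative twisting number.
\end{proposition}

\begin{proof}
Suppose not. Then there are framings $f_i\to\infty$ and tight contact structures $\xi_i$ on the corresponding surgeries, of some depths $t_i\geq 1$. Put $p_i=f_it_i+1$. Throughout the proof $i$ is large, and ``bounded'' means bounded independently of $i$. We will construct a compressing disk of $T$.

\smallskip
\textit{Step 1. A minimal convex surface.}
View $T=\mathbb{R}^2/\mathbb{Z}^2$ from inside $M$, with $\mu$ horizontal and $\lambda$ vertical. We may assume that $\Gamma_T$ consists of two straight curves of direction $(p_i,t_i)$, one of which passes through the origin.

Choose disjoint tunnels in $M$, with feet in a small disk $\Delta\subset T$ about the origin, whose exterior $H$ is a handlebody. Put $\Sigma=\partial H$. Let $D$ be a system of disks cutting $H$ into a ball $B$, and put $c=\partial D$. After an isotopy, $c$ runs along the tubes parallel to the tunnels. We can also arrange that $c\cap(T-\Delta)$ consists of straight, nonhorizontal segments of rational slopes, that it enters $\Delta$ radially, and that every horizontal circle crosses one of the segments. We call these segments, and the arcs of $c$ in the tubes, \textit{edges}.

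For each $i$, shrink $\Delta$ so that it meets $\Gamma_T$ in one arc, and put the feet on this arc. Realize the tunnels by Legendrian arcs with negative twisting numbers. Then $\Sigma$ becomes a convex surface whose dividing set $\Gamma_\Sigma$ has the following form. It equals $\Gamma_T$ on $T-\Delta$. In $\Delta$, the configuration of $\Gamma_\Sigma$ and $c$ is independent of $i$. In each tube, $\Gamma_\Sigma$ consists of two left-handed helices, possibly untwisted. Among all convex surfaces isotopic to $\Sigma$ with a dividing set of this form, choose one minimizing $|\Gamma_\Sigma\cap c|$.

There is no bypass in $H$ attached along a subarc of an edge. On a tube, such a bypass would unwind the helices by one turn, contradicting minimality. On $T-\Delta$, the slope of the edge is less than $f_i$. By the bypass lemma for tori \cite[Lemma 3.15]{H1}, the bypass would change the dividing slope to $f_i+1/(t_i-1)$, which means $\infty$ if $t_i=1$. Then a copy of $\mu$ avoiding $\Delta$ would meet the new dividing set in $2t_i-2$ points, contradicting $(*)$.

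Make $c$ Legendrian and $D$ convex, cut $H$ along $D$, and round corners. The dividing set $\Gamma_B$ of $\partial B$ is a single curve by (C2). We orient it, and view $\partial B$ from outside.

\smallskip
\textit{Step 2. First returns.}
Each edge has two parallel copies in $\partial B\cap\Sigma$, one on each side of $D$. We call them \textit{rails}. Let $q_1,\dots,q_L$ be the points of $\Gamma_B$ on a rail, in order. By Step 1 and the last statement of (C4), the bypass rule applied to $q_j,q_{j+1},q_{j+2}$ must disconnect $\Gamma_B$. This says that the part of $\Gamma_B$ leaving $q_j$ on the left of the rail reaches $q_{j+2}$ before $q_{j+1}$. By induction on $j$, the points lie on $\Gamma_B$ in the cyclic order
\[
q_1,\ q_3,\ q_5,\ \dots,\ q_6,\ q_4,\ q_2.
\]
Hence, with two exceptions on each rail, \textit{after crossing a rail, $\Gamma_B$ next meets that rail two points further to its own right, and crosses it in the same direction}.

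\smallskip
\textit{Step 3. Types and drifts.}
Call an arc of $\Gamma_\Sigma-c$ \textit{regular} if it misses $\Delta$ and has both ends in the interiors of edges. Call an arc of $\Gamma_D$ \textit{regular} if each of its ends lies between two points of $\Gamma_\Sigma$ on one edge. All but a bounded number of arcs are regular. The \textit{type} of a regular arc is its isotopy class in $D$, or in $\Sigma-\Delta$ cut along $c$, where the ends may slide along their edges.

The arcs in $T$ have bounded length, so the types belong to a finite set independent of $i$. No regular arc of $\Gamma_D$ has both ends on one edge, since an outermost such arc would give a bypass excluded by Step 1. It follows that the arcs of one type form a single family of adjacent parallel arcs. This is also clear for the types in $\Sigma$.

Give each edge a coordinate in which the points of $\Gamma_\Sigma$ are consecutive integers and the points of $\Gamma_D$ are half-integers. Travel along a regular arc, viewed from one side, and change the signs of the coordinates on its two edges if necessary, so that they increase to the right. The \textit{drift} $\delta$ of the arc is its terminal coordinate minus its initial coordinate. The drift depends only on the type and the side. It is independent of the direction of travel, and changes sign with the side. Arcs in $\Sigma$ are always viewed from outside $H$.

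\smallskip
\textit{Step 4. Cycles.}
Apart from a bounded number of steps, $\Gamma_B$ goes from one rail to the next along a regular arc in $\Sigma$ or in one of the two copies of $D$. A \textit{cycle} is a cyclic sequence of types of such steps, up to reversal, which visits each rail at most once. There are finitely many cycles. Call a point of $\Gamma_B$ on a rail \textit{good} if it is not one of the exceptions of Step 2, and the step leaving it is regular and has the same type as its two neighbors on either side. All but a bounded number of points are good.

Follow $\Gamma_B$ along good points. Within a bounded number of steps, some rail is visited again. When this first happens, $\Gamma_B$ has run through a cycle $C$ and has arrived two points to the right of where it entered $C$. Steps of one type preserve this displacement, so $\Gamma_B$ repeats $C$ until it meets a point which is not good. Thus all but a bounded number of steps of $\Gamma_B$ belong to such repetitions. Let $w_i(C)$ be the number of repetitions of $C$. A step in $D$ crosses two corners, each contributing $\frac12$ by (C3). Hence a cycle with $w_i(C)>0$ satisfies
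\begin{equation}\label{eq:cycle}
\sum_{\text{steps of }C}\delta\;+\;\#\{\text{steps of $C$ in $D$}\}=2.
\end{equation}

Pass to a subsequence such that each $w_i(C)$ is constant or strictly increasing, and the number of leftover steps of each type on $\partial B$ is constant. The cycles with increasing $w_i(C)$ can be drawn as disjoint simple closed curves on $\partial B$. Indeed, for large $i$ each of them has a long run of consecutive repetitions. The band between two successive turns in the middle of this run contains a simple closed curve representing $C$. Every strand of $\Gamma_B$ in the band continues along $C$ for a full turn, so the bands of different cycles are disjoint.

\smallskip
\textit{Step 5. The Euler characteristic.}
Fix a large $i$ and let $j>i$. All drifts below are those of $\xi_i$. Take $w_j(C)-w_i(C)$ parallel copies of each cycle $C$, and span them by disjoint disks in $B$. Each arc of $\Gamma_D$ appears once in each copy of $D$, and the numbers of leftover steps are the same for $i$ and $j$. Hence our curves have equally many arcs of each type in the two copies of $D$. The disks therefore glue to a properly embedded surface $R'\subset H$.

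Sum \eqref{eq:cycle} over the disks of one component $R_0'$ of $R'$. The drifts in $D$ cancel, since the two copies of $D$ are viewed from opposite sides, and each arc of $R_0'\cap D$ is counted twice. We find that the total drift along $\partial R_0'$ equals $2\chi(R_0')$.

A component of $\partial R'$ lies either in $T-\Delta$ or in a tube. In the latter case it is a meridian of the tunnel, and its drift is $-2$, because the two helices are left-handed and we view them from inside the tunnel. Cap off these meridians by disks in the tunnels. We obtain a properly embedded surface $R\subset M$ such that each component $R_0$ satisfies
\begin{equation}\label{eq:euler}
2\chi(R_0)=\sum_{\partial R_0}\delta .
\end{equation}

The direction of $\Gamma_T$ orients the types in $T$, and hence each component of $\partial R$. If such a component represents $p\mu+t\lambda$, then its drift is the number of times that $\Gamma_T$ crosses it from left to right, counted with signs and seen from outside $M$. This number is $2(t_ip-p_it)$. By the construction of $R$, the class of $\partial R$ differs from $2(p_j,t_j)-2(p_i,t_i)$ by a vector which is bounded independently of $j$. Therefore, for fixed $i$,
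\[
2\chi(R)=4(t_ip_j-p_it_j)+O(1)=4t_it_j\Bigl(f_j+\frac1{t_j}-f_i-\frac1{t_i}\Bigr)+O(1).
\]
This is positive for large $j$.

Thus $R$ has a component with positive Euler characteristic. By \eqref{eq:euler}, this component is not closed, so it is a disk, and its boundary satisfies $t_ip-p_it=1$. Hence the disk compresses $T$, along a Farey neighbor of $f_i+1/t_i$. Every such neighbor is either $\infty$ or at least $f_i$. At most one slope on $T$ bounds a disk in $M$, and $i$ was arbitrarily large, so this slope is $\infty$. This means that $\mu$ bounds a disk in $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A disk in $M$ bounded by $\mu$, together with a meridian disk of $J$, would be a sphere meeting $J$ transversely once. Hence Proposition~\ref{prop:general} applies, and gives a bound $f_0$ depending only on $N$, $J$ and the reference framing. For $f\geq f_0$, every tight contact structure on $Y$ contains a Legendrian representative of the belt circle with nonnegative twisting number relative to the cocore of the 2-handle. By Theorem~\ref{thm:MR}, the union of $W$ and this 2-handle is not a symplectic filling.
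\end{proof}

\end{document}
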